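\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,theorem}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\operatorname{\mathbb{E}}}
\newcommand{\PP}{\operatorname{\mathbb{P}}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\oo}{\operatorname{o}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\hY}{\widehat{Y}}
\newcommand{\oZ}{\overline{Z}}
\newcommand{\oY}{\overline{Y}}
\newcommand{\oJ}{\overline{J}}
\newcommand{\vare}{\varepsilon}
\newcommand{\stoch}{\stackrel{\PP}{\longrightarrow}}
\newcommand{\distr}{\stackrel{\mathcal{L}}{\longrightarrow}}
\newcommand{\proofend}{\hfill\mbox{$\Box$}\medskip}
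\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\theoremstyle{change} \theorembodyfont{\em}
\newtheorem{Thm}{Theorem.}[section]
\newtheorem{Lem}[Thm]{Lemma.}
\newtheorem{Def}[Thm]{Definition.}
\theorembodyfont{\rm}
\newtheorem{Rem}[Thm]{Remark.}

\begin{document}

\begin{center}
{\bfseries\Large Recurrence and transience of reflecting Brownian motion\\[2mm]
in the octant with critically spiraling fluid paths}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study semimartingale reflecting Brownian motions in the three-dimensional octant whose fluid paths spiral on the boundary. Such a process is known to be positive recurrent exactly when the gain $\beta$ of one cycle is less than $1$. In the critical case $\beta=1$ we compute an explicit number $\delta$, and prove that the process is (i) null recurrent if $\delta\leq2$, and (ii) transient if $\delta>2$. Both cases can occur with the same drift and reflection matrix, depending on the covariance matrix. We also show that the radial part of a nearly critical process converges to a $\delta$-dimensional Bessel process with drift, and that its stationary distribution has a gamma limit of shape $\delta$.
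\end{abstract}

\section{Introduction}

Semimartingale reflecting Brownian motions (SRBMs) in an orthant are the standard heavy traffic approximations of open queueing networks. A basic question about such a process is whether it is positive recurrent, null recurrent or transient. In the plane this was answered by Williams \cite{Wil85} for zero drift, and by Hobson and Rogers \cite{HR} for nonzero drift, where the answer does not involve the covariance matrix. In any dimension, Dupuis and Williams \cite{DW} proved that an SRBM is positive recurrent if all its fluid paths, i.e., all solutions of the noiseless equations, are attracted to the origin.

Bernard and El Kharroubi \cite{BEK} discovered a new phenomenon in dimension three: a fluid path may wind around the boundary of the octant, being multiplied by a constant $\beta$ in each cycle. El Kharroubi et al.\ \cite{EBY} showed that $\beta<1$ gives positive recurrence, see also Dai and Harrison \cite{DH}. Bramson, Dai and Harrison \cite{BDH} proved that positive recurrence fails for $\beta\geq1$, as one part of their characterization of positive recurrence in three dimensions. Their argument does not separate null recurrence from transience. To our knowledge it has remained unknown which of the two occurs when $\beta=1$, and how the stationary distribution degenerates as $\beta\uparrow1$. The present paper answers both questions.

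Non-critical spirals of random walks in the octant go back to Menshikov \cite{Men}, see also Fayolle et al.\ \cite{FMM}. The results closest to ours concern critical cycles in other models. MacPhee and Menshikov \cite{MM} classified critical random walks on two-dimensional complexes by means of second moments and of return probabilities of one-dimensional walks. Coffman, Puhalskii and Reiman \cite{CPR} obtained a Bessel limit and an averaging principle for a polling system with two queues and switchover times. An SRBM does not live on the complex formed by the faces of the octant. It passes from one face to the next through a two-dimensional boundary layer, and the effect of this layer has the same order as the other terms of the criterion. We compute this effect exactly.

We start with the model. The $j$th unit vector is denoted by $e_j$, the vector of ones by $\one$, and the maximum norm by $|\cdot|$.

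\begin{Def}
Let $\theta\in\RR^k$, let $\Gamma$ be a positive definite and $R$ an arbitrary $k\times k$ matrix. An SRBM with data $(\theta,\Gamma,R)$ is a continuous adapted process $Z=(Z^1,\dots,Z^k)$ with values in $\RR_+^k$ such that
\[
 Z_t=Z_0+\theta t+B_t+RY_t,\qquad t\geq0 .
\]
Here $B$ is a driftless Brownian motion with covariance matrix $\Gamma$ relative to the underlying filtration $(\cF_t)$, and each $Y^j$ is continuous, adapted and nondecreasing, starts from $0$, and increases only when $Z^j=0$.
\end{Def}

We always assume that $R$ is completely-$\cS$, which is the condition for existence (see Appendix \ref{app}). We call $Z$ \emph{recurrent} if from every starting point it almost surely hits every closed subset of the orthant of positive Lebesgue measure. It is \emph{positive recurrent} if neighborhoods of the origin are hit in finite mean time, and \emph{null recurrent} if it is recurrent but not positive recurrent. It is \emph{transient} if $|Z_t|\to\infty$ almost surely from every starting point.

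After rescaling the coordinates, and interchanging two of them if necessary, the spiral case of \cite[Sections 3 and 5]{BDH} is given by
\begin{equation}\label{data}
 \theta=-\one,\qquad
 R=\begin{bmatrix}1&1+b_2&1-a_3\\ 1-a_1&1&1+b_3\\ 1+b_1&1-a_2&1\end{bmatrix},
 \qquad a_j,b_j>0 .
\end{equation}
(The roles of the letters $a$ and $b$ are interchanged in \cite{BDH}.) Indices are understood modulo $3$. On the face $\{z_j=0\}$, called face $j$, a fluid path loses $z_{j+1}$ at rate $a_j$ and gains $z_{j+2}$ at rate $b_j$. Hence the gain of a cycle is
\[
 \beta=\frac{b_1b_2b_3}{a_1a_2a_3}.
\]

Our proof splits $Z$ into a radial coordinate, which is neutral when $\beta=1$, a stable height, and a fast phase. The martingale part of the radial coordinate already appears in \cite[Section 5]{BDH}, where only the sign of the remainder is used. We show that, from cycle to cycle, the radial coordinate has an asymptotically constant mean increment and a conditional variance proportional to its value, like a critical branching process with immigration. Separating a unit root coordinate from a stable one and averaging the conditional variances is a familiar technique for such processes, see, e.g., Barczy et al.\ \cite{BIP}. The classification then follows with the Lyapunov functions of Lamperti \cite{Lam}. The mean increment is computed by the kernel method, see Fayolle et al.\ \cite{FIM} and Franceschi and Raschel \cite{FR}. Franceschi \cite{Fra} used this method for Green's functions of transient planar SRBMs. We need the constant term of an expansion in the starting point, with an exponentially small remainder, and we derive it directly.

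The paper is organized as follows. The main results are stated in Section \ref{main}, and the decomposition of $Z$ is given in Section \ref{prelim}. In Section \ref{proofs} we formulate three auxiliary theorems and deduce the main results from them. These theorems are proved in Sections \ref{sec_edge}, \ref{sec_block} and \ref{sec_aver}. Section \ref{sec_height} contains a moment bound for the height, and Appendix \ref{app} collects the known facts about SRBMs that we use.

\section{Main results}\label{main}

From now on the data are of the form \eqref{data}. Put
\[
 u_j:=\frac{a_ja_{j+1}+a_{j+1}b_{j+2}+b_{j+2}b_j}{A},\qquad
 \lambda:=\frac{b_1b_2b_3-a_1a_2a_3}{A},
\]
where $A$ is chosen so that $u_1+u_2+u_3=1$. Thus $\lambda$ has the sign of $\beta-1$. The \emph{height} and the \emph{radial part} of $z\in\RR_+^3$ are
\[
 m(z):=\min_j z_j,\qquad N(z):=u\cdot z-m(z)\geq0 .
\]
Further, let
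\[
 w_j:=\frac1{a_ju_{j+1}},\qquad w:=\sum_{j=1}^3w_j,\qquad
 \sigma_j^2:=(u-e_j)^\top\Gamma(u-e_j),\qquad S:=\sum_{j=1}^3w_j\sigma_j^2 .
\]

Next we define the contribution of an edge of the octant. Let $a,b>0$ and let $\Sigma$ be a positive definite $2\times2$ matrix. Put $d:=\sqrt{\det\Sigma}$ and $v:=\Sigma_{11}+\Sigma_{22}-2\Sigma_{12}$, and define four angles in $(0,\pi)$ by
\[
 \cot\xi_1=\frac{\Sigma_{22}-\Sigma_{12}}d,\quad
 \cot\xi_2=\frac{\Sigma_{11}-\Sigma_{12}}d,\quad
 \cot\psi_1=\frac v{ad}-\cot\xi_2,\quad
 \cot\psi_2=\frac v{bd}+\cot\xi_1 .
\]
Since $\cot\xi_1+\cot\xi_2=v/d>0$, we have
\begin{equation}\label{angles}
 \xi:=\xi_1+\xi_2<\pi,\qquad \psi_2<\xi_1<\pi-\xi_2,\qquad \psi_1<\pi-\xi_2 .
\end{equation}
With $\tau_\chi(y):=\sinh((\pi-\xi_2-2\chi)y)$, let $\Theta:=\tau_{\psi_1}+\tau_{\xi_1}-\tau_{\psi_2}-\tau_{\pi-\xi_2}$ and
\begin{equation}\label{g}
 g(a,b,\Sigma):=\frac v{2b}+d\int_0^\infty\frac{\Theta(y)\sinh(\xi_1y)}{\sinh(\xi y)\sinh(\pi y)}\,\dd y .
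\end{equation}
By \eqref{angles},
\begin{equation}\label{Theta}
 |\Theta(y)|\leq4\sinh((\pi-\xi_2)y),\qquad y\geq0,
\end{equation}
so the integral converges and $g$ is continuous. We shall see that $g\geq0$. Finally, let $\Gamma^{(j)}$ be the covariance matrix of the pair $(B^j,B^{j+1})$, in this order, and put
\begin{equation}\label{delta}
 g_j:=g(a_j,b_{j+1},\Gamma^{(j)}),\qquad G:=g_1+g_2+g_3,\qquad
 \delta:=1+\frac{2G}{S}.
\end{equation}

\begin{Thm}\label{T1}
Let $Z$ be an SRBM with data \eqref{data} and covariance matrix $\Gamma$.
\begin{enumerate}
\item[\textup{(i)}] If $\beta=1$ and $\delta\leq2$, then $Z$ is null recurrent.
\item[\textup{(ii)}] If $\beta=1$ and $\delta>2$, or if $\beta>1$, then $Z$ is transient.
\end{enumerate}
\end{Thm}

Together with the known case $\beta<1$, this classifies all SRBMs in the spiral case. (The case $\beta>1$ is easy and is included for completeness.) We do not treat the non-spiral parts of the boundary of the stability region, such as $\theta=0$.

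\begin{Rem}
The type of $Z$ does depend on $\Gamma$. Let $a_j=b_j$ with $(a_1,a_2,a_3)=(\vare,2\vare,2\vare)$, and let $\Gamma=\operatorname{diag}(\gamma_1,\gamma_2,\gamma_3)$. Then $\beta=1$ and $u=\one/3$. By \eqref{Theta}, the integral in \eqref{g} is bounded uniformly in $a$ and $b$. Hence, as $\vare\downarrow0$,
\[
 (\delta-2)S=2G-S=\sum_{j=1}^3\frac{2\gamma_{j-1}-\gamma_j-\gamma_{j+1}}{3a_j}+\OO(1)
 =\frac{2\gamma_3-\gamma_1-\gamma_2}{6\vare}+\OO(1).
\]
So, for small $\vare$, the process is null recurrent if $\Gamma=\operatorname{diag}(2,2,1)$ and transient if $\Gamma=\operatorname{diag}(1,1,2)$. By continuity the borderline value $\delta=2$ occurs as well.
\proofend
\end{Rem}

\begin{Rem}
A critical SRBM whose data are invariant under cyclic permutation of the coordinates is always transient. Indeed, in this case $a_j=b_j=a$, $\xi_1=\xi_2=\xi/2$ and $S=3v/a$, so $\delta-2$ has the sign of the integral in \eqref{g}. Now $\Theta(y)$ is the integral of the function $\chi\mapsto2y\cosh((\pi-\xi/2-2\chi)y)$ over $(\psi_1,\pi-\xi/2)$, minus its integral over $(\psi_2,\xi/2)$. On $(0,\pi-\xi/2)$ this function is positive, convex and symmetric about the midpoint. The first interval contains an end of this range. It is also the longer one, because with $k:=\cot(\xi/2)>0$ the two lengths are $\int_0^{2k/a}(1+(t\mp k)^2)^{-1}\dd t$. Hence $\Theta>0$ on $(0,\infty)$.
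\proofend
\end{Rem}

The next two theorems explain the meaning of $\delta$. We consider a sequence of data of the form \eqref{data}, together with their covariance matrices, converging to data with $\beta=1$ and a positive definite $\Gamma$. Quantities without the index $n$ refer to the limiting data, and $\sigma^2:=S/w$. Let $\mu$ be the probability measure on the triangle $\{z\in\partial\RR_+^3:u\cdot z=1\}$ which spreads the mass $w_j/w$ uniformly over the side lying in face $j$. For a bounded continuous $F:\RR_+^3\to\RR$ put $\overline F(x):=\int F(xy)\,\mu(\dd y)$.

\begin{Thm}\label{T2}
Let $0<\vare_n\to0$ and $\lambda_n/\vare_n\to\eta\in\RR$. Suppose that the $n$th SRBM $Z^{(n)}$ starts from $z^{(n)}$, where $\vare_nN_n(z^{(n)})\to x$ and $\sup_nm(z^{(n)})<\infty$. Then, for every bounded continuous $F$,
\[
 \left(\vare_nN_n\bigl(Z^{(n)}_{t/\vare_n^2}\bigr),\ \int_0^tF\bigl(\vare_nZ^{(n)}_{s/\vare_n^2}\bigr)\,\dd s\right)_{t\geq0}
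 \distr\left(\cX_t,\ \int_0^t\overline F(\cX_s)\,\dd s\right)_{t\geq0}
\]
in $C(\RR_+,\RR^2)$. Here $\cX\geq0$ is the Bessel process with drift determined by
\begin{equation}\label{SDE}
 \dd(\cX_t^2)=(\delta\sigma^2+2\eta\cX_t)\,\dd t+2\sigma\cX_t\,\dd\cW_t,\qquad\cX_0=x,
\end{equation}
with a standard Wiener process $\cW$.
\end{Thm}

\begin{Thm}\label{T3}
Suppose that $\beta_n<1$ for all $n$, and let $Z^{(n)}_\infty$ have the stationary distribution of the $n$th SRBM. Then
\[
 (1-\beta_n)Z^{(n)}_\infty\distr\frac S2\,\Xi\,U ,
\]
where $\Xi$ has density $y^{\delta-1}e^{-y}\big/\int_0^\infty t^{\delta-1}e^{-t}\dd t$ on $(0,\infty)$, the vector $U$ has distribution $\mu$, and $\Xi$ and $U$ are independent.
\end{Thm}

\begin{Rem}
Equation \eqref{SDE} has a unique solution in law, since Girsanov's theorem with a constant drift reduces it to the equation of a squared Bessel process, see Revuz and Yor \cite[Chapter XI]{RY}. Note also that the limit in Theorem \ref{T3} lives on the boundary of the octant, so it is far from a product of exponential distributions.
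\proofend
\end{Rem}

\section{Fluid paths and a decomposition of the process}\label{prelim}

The letters $C$ and $c$ denote positive constants which may change from line to line. They can be chosen uniformly when the data vary in a compact set. Constants with an index $L$ may also depend on a parameter $L$. We write $B^*_t:=\sup_{s\leq t}|B_s|$ and $\hY:=\sum_jY^j$.

Let $u'_j:=(a_{j+1}a_{j+2}+a_{j+1}b_{j+2}+b_{j+1}b_{j+2})/A$. Direct computation gives
\begin{equation}\label{uR}
 u^\top R=(1+\lambda)\one^\top,\qquad Ru'=(1+\lambda)\one,\qquad
 \det(R-\one\one^\top)=\lambda A .
\end{equation}
The proper principal submatrices of $R$ are $\cS$-matrices, so $R$ is completely-$\cS$ if and only if $\lambda>-1$. If $-1<\lambda<0$, then \eqref{uR} also shows that $R$ is nonsingular and $R^{-1}\theta<0$, as required in \cite{EBY,DH}.

For a nonzero point $\oZ_0\in\partial\RR_+^3$, let $\oZ$ be the path which moves on face $j$ with velocity $Re_j-\one$, and passes to face $j+1$ when its coordinate $j+1$ vanishes. Let $\oJ_t$ be the face in use at time $t$, and let $\oY^j_t$ be the time spent on face $j$ up to $t$. By \eqref{uR},
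\begin{equation}\label{fluid}
 N(\oZ_t)=N(\oZ_0)+\lambda t ,
\end{equation}
as long as the right-hand side is positive. A complete passage over face $j$ which starts with $N=x$ takes time $w_jx$. Consequently,
\begin{equation}\label{beta}
 \beta=\prod_{j=1}^3(1+\lambda w_j).
\end{equation}
If $\beta=1$, then $\oZ$ has period $wx$, and its normalized occupation measure over a period is the image of $\mu$ under $y\mapsto xy$.

We shall also use the planar SRBM with data
\begin{equation}\label{planar}
 \left(-\one,\ \Sigma,\ \begin{bmatrix}1&1+b\\1-a&1\end{bmatrix}\right),\qquad a,b>0,
\end{equation}
and for $z\in\RR_+^2$ we again put $m(z):=\min_jz_j$. As long as $Y^{j+2}$ does not increase, the pair $(Z^j,Z^{j+1})$ evolves as this process with $(a,b,\Sigma)=(a_j,b_{j+1},\Gamma^{(j)})$.

\begin{Lem}\label{Tanaka}
Let $Z$ have data \eqref{data} or \eqref{planar}. Let $J_t$ be the least index of a minimal coordinate of $Z_t$, and let $M'_t:=\sum_j\int_0^t1_{\{J_s=j\}}\dd B^j_s$. Then the continuous process $K$ defined by
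\begin{equation}\label{height}
 m(Z_t)=m(Z_0)+M'_t-t+\hY_t-K_t
\end{equation}
is nondecreasing. In the case \eqref{data} we have, with $M:=u\cdot B-M'$,
\begin{equation}\label{radial}
 N(Z_t)=N(Z_0)+M_t+K_t+\lambda\hY_t,\qquad\langle M\rangle_t=\int_0^t\sigma^2_{J_s}\,\dd s .
\end{equation}
\end{Lem}

\noindent\textbf{Proof.}
Apply It\^o's formula to mollifications of the concave function $m$. The second order terms are nonincreasing. The gradients are bounded, and they converge to $e_j$ at each point whose only minimal coordinate is the $j$th one. The set of times at which two coordinates of $Z$ are both minimal is null for Lebesgue measure, by the occupation times formula. It is null for $\dd Y$ by (A2). Hence the first order terms converge to $M'_t-t+\hY_t$, which proves the first claim. By \eqref{uR},
\begin{equation}\label{uZ}
 u\cdot Z_t=u\cdot Z_0+u\cdot B_t-t+(1+\lambda)\hY_t ,
\end{equation}
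and subtracting \eqref{height} gives \eqref{radial}.
\proofend

\section{Proof of the main results}\label{proofs}

The main results rest on the following three theorems. The first one identifies $g$ as the mean increase of $K$ during the passage of an edge.

\begin{Thm}\label{edge}
For the planar SRBM \eqref{planar} put $\Psi(z):=\EE_zK_\infty$. Then $\Psi(z)\leq C+m(z)$ for all $z\in\RR_+^2$. Moreover,
\[
 |\Psi(z)-g(a,b,\Sigma)|\leq Ce^{-c|z|}\quad\text{if }z_1\leq z_2/2,\qquad
 \Psi(z)\leq Ce^{-c|z|}\quad\text{if }z_2\leq z_1/2 .
\]
In particular, $g\geq0$.
\end{Thm}

The second one describes the three-dimensional process during a bounded number of cycles.

\begin{Thm}\label{block}
Let $L\geq1$ and $|\lambda|L^2\leq1/2$. Let $Z_0=z$, $x:=N(z)>0$ and $0\leq t\leq Lx$, and start the fluid path from $\oZ_0:=z-m(z)\one$.
\begin{enumerate}
\item[\textup{(i)}] Pathwise,
\[
 \sup_{s\leq t}|Z_s-\oZ_s|+|K_t+M_t|+\Bigl|\langle M\rangle_t-\int_0^t\sigma^2_{\oJ_s}\dd s\Bigr|\leq C_L\bigl(m(z)+B^*_t\bigr).
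\]
\item[\textup{(ii)}] There is $x_L$ such that, if $x\geq x_L$ and $m(z)\leq x^{2/3}$, then
\[
 \Bigl|\EE_zK_t-\frac{Gt}{wx}\Bigr|\leq C(1+m(z)),
\]
where $C$ does not depend on $L$. If, in addition, each of $\oZ_0$ and $\oZ_t$ has two coordinates not less than $x/4$, then
\[
 \Bigl|\EE_zK_t-\sum_{j=1}^3n_jg_j\Bigr|\leq\frac1x ,
\]
where $n_j$ is the number of passages of $\oZ$ from face $j$ to face $j+1$ during $[0,t]$.
\end{enumerate}
\end{Thm}

Part (i), the Burkholder--Davis--Gundy inequality and H\"older's inequality give
\begin{equation}\label{Kmom}
 \|K_t\|_4\leq C_L\bigl(\sqrt t+m(z)\bigr),\qquad\|K_t\|_2\leq\|K_t\|_1^{1/3}\|K_t\|_4^{2/3}.
\end{equation}

In the setting of Theorem \ref{T2} we write $\vare=\vare_n$ and, for the $n$th process,
\[
 X^n_t:=\vare N_n(Z^{(n)}_{t/\vare^2}),\quad M^n_t:=\vare M_{t/\vare^2},\quad
 K^n_t:=\vare K_{t/\vare^2},\quad Y^n_t:=\vare^2\hY_{t/\vare^2}.
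\]
By \eqref{radial}, for $f\in C^2$,
\begin{equation}\label{Ito}
 \dd f(X^n)=f'(X^n)\,\dd M^n+\tfrac12f''(X^n)\,\dd\langle M^n\rangle
 +f'(X^n)\,\dd K^n+\frac{\lambda_n}{\vare}f'(X^n)\,\dd Y^n .
\end{equation}

\begin{Thm}\label{aver}
Under the assumptions of Theorem \ref{T2} the following hold for every $T>0$.
\begin{enumerate}
\item[\textup{(i)}] If $\varphi$ is bounded, Lipschitz continuous and vanishes near $0$, then
\[
 \sup_{t\leq T}\Bigl|\int_0^t\varphi(X^n_s)\,\dd K^n_s-\frac Gw\int_0^t\frac{\varphi(X^n_s)}{X^n_s}\,\dd s\Bigr|\stoch0 .
\]
\item[\textup{(ii)}] The sequence $(X^n)$ is tight in $C(\RR_+,\RR)$, and $\sup_{t\leq T}|Y^n_t-t|\stoch0$.
\item[\textup{(iii)}] $\lim_{\rho\downarrow0}\limsup_n\PP\bigl(\int_0^T1_{\{X^n_s\leq\rho\}}\dd s>\vartheta\bigr)=0$ for all $\vartheta>0$.
\item[\textup{(iv)}] $\sup_{t\leq T}|\langle M^n\rangle_t-\sigma^2t|\stoch0$, and for bounded continuous $F$,
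\[
 \sup_{t\leq T}\Bigl|\int_0^t\bigl(F(\vare Z^{(n)}_{s/\vare^2})-\overline F(X^n_s)\bigr)\,\dd s\Bigr|\stoch0 .
\]
\end{enumerate}
\end{Thm}

\noindent\textbf{Proof of Theorem \ref{T1}.}
By \eqref{height} we have $\hY_t\geq t-m(Z_0)-M'_t$. If $\lambda>0$, then \eqref{radial} gives $\liminf_{t\to\infty}N(Z_t)/t\geq\lambda$ almost surely, so $Z$ is transient. From now on let $\lambda=0$.

\emph{One cycle.} Let $y_0:=(0,1,1)^\top/(u_2+u_3)$ and
\[
 \cG:=\bigl\{z:\ N(z)\geq1,\ \ m(z)\leq N(z)^{3/5},\ \ |z-N(z)y_0|\leq N(z)^{2/3}\bigr\}.
\]
Let $x_0$ be a large constant. For a point $z$ with $x:=N(z)\geq x_0$ and $m(z)\leq x^{3/5}$, let $T=T(z)$ be the unique time in $[wx/2,3wx/2)$ at which the fluid path of Theorem \ref{block} equals $xy_0$. We call the run of $Z$ over $[0,T]$ a \emph{step}. The step is \emph{successful} on the event
\[
 E:=\{B^*_T\leq x^{3/5},\ m(Z_T)\leq x^{1/2}\}.
\]
By the Gaussian tail bound and Lemma \ref{heightmom}, $\PP_z(E^c)\leq x^{-10}$. We apply Theorem \ref{block} with $L:=\max(1,2w)$. On $E$ it gives
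\begin{equation}\label{success}
 \sup_{t\leq T}|N(Z_t)-x|\leq Cx^{3/5}\leq x/2,\qquad Z_T\in\cG .
\end{equation}

Suppose now that $z\in\cG$. Then $T=wx+\OO(x^{2/3})$ and $n_1=n_2=n_3=1$. Theorem \ref{block} and \eqref{Kmom} yield
\[
 \EE_zK_T=G+\OO(x^{-1}),\quad\EE_zM_T^2=Sx+\OO(x^{2/3}),\quad
 \|K_T\|_4\leq Cx^{3/5},\quad\|K_T\|_2\leq Cx^{2/5}.
\]
Hence $\Delta:=N(Z_T)-x=M_T+K_T$ satisfies
\[
 \EE_z(\Delta;E)=G+\OO(x^{-1}),\qquad\EE_z(\Delta^2;E)=Sx+\OO(x^{9/10}),\qquad
 \EE_z(|\Delta|^3;E)\leq Cx^{9/5}.
\]
Let $\nu\geq0$, and suppose that $|f^{(k)}(y)|\leq Cy^{-k-\nu}$ for $k=1,2,3$ and large $y$. Taylor's formula and \eqref{delta} give
\begin{equation}\label{drift}
 \EE_z\bigl(f(x+\Delta)-f(x);E\bigr)=\frac S2\bigl(xf''(x)+(\delta-1)f'(x)\bigr)+\OO(x^{-\nu-11/10}).
\end{equation}

Start from a point of $\cG$ with $N\geq x_0$ and make consecutive steps. Let $X_k$ be the value of $N$ after $k$ steps. We stop at the first index $k^*$ such that step $k^*$ is unsuccessful or $X_{k^*}<x_0$. Suppose that $f\geq0$ on $[x_0/2,\infty)$, and that the left-hand side of \eqref{drift} is at most $-h(x)<0$ for $x\geq x_0$. Then the stopped sequence $f(X_k)$, replaced by $0$ after an unsuccessful step, is a nonnegative supermartingale, and
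\begin{equation}\label{sum}
 \EE\sum_{k<k^*}h(X_k)\leq f(X_0).
\end{equation}
Also, the probability of stopping at an unsuccessful step is at most $\EE\sum_{k<k^*}X_k^{-10}$.

\emph{The case $\delta\leq2$.} For $f(x)=\log\log x$ we can take $h(x)=c/(x\log^2x)$. On $\{k^*=\infty\}$ the sequence $(X_k)$ is bounded, by the supermartingale convergence theorem, and this contradicts \eqref{sum}. So $k^*<\infty$ almost surely. For $f(x)=2/x_0-1/x$ we can take $h(x)=cx^{-2}$. Then \eqref{sum} bounds the probability of an unsuccessful step by $Cx_0^{-9}\leq1/2$. Thus, with probability at least $1/2$, the process reaches the compact set $\{N\leq x_0,\ m\leq x_0\}$.

From an arbitrary starting point $Z$ hits the boundary almost surely, since $\theta<0$. At that time it either lies in the compact set above, or one step takes it into $\cG$ with probability at least $1/2$. So the compact set is hit with probability at least $1/4$ from every point. By (A4) and (A5), $Z$ is recurrent. By \cite[Theorem 3]{BDH} it is not positive recurrent.

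\emph{The case $\delta>2$.} Let $0<\nu<\min(1,\delta-2)$. For $f(x)=x^{-\nu}$ we can take $h(x)=cx^{-1-\nu}$. The probability of stopping below $x_0$ after a successful step is at most $(x_0/X_0)^\nu$. By \eqref{sum}, the probability of an unsuccessful step is at most $CX_0^{-\nu}$. On $\{k^*=\infty\}$ we have $X_k\to\infty$ by \eqref{sum}, and then $|Z_t|\to\infty$ by \eqref{success}. Hence there is $x_1\geq x_0$ such that $\PP_z(|Z_t|\to\infty)\geq1/2$ on the set $\cG\cap\{N\geq x_1\}$.

This set is reached from every point with probability bounded away from zero. Indeed, wait until $Z$ hits the boundary. If $N\geq2x_1$ at that time, make one step, and otherwise use (A4). By (A5), $Z$ is transient.
\proofend

\noindent\textbf{Proof of Theorem \ref{T2}.}
Let $\cX$ be a weak limit point of $(X^n)$, and put
\[
 \cA f(y):=\frac{\sigma^2}2f''(y)+\Bigl(\eta+\frac{(\delta-1)\sigma^2}{2y}\Bigr)f'(y),\qquad y>0 .
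\]
Note that $(\delta-1)\sigma^2/2=G/w$. Let $f$ be smooth, with $f'$ compactly supported in $(0,\infty)$. By \eqref{Ito} and Theorem \ref{aver}, the process $f(X^n_t)-f(X^n_0)-\int_0^t\cA f(X^n_s)\,\dd s$ differs by $\oo_{\PP}(1)$, locally uniformly, from a martingale whose bracket is at most $Ct$. Hence $f(\cX_t)-\int_0^t\cA f(\cX_s)\,\dd s$ is a martingale. By Theorem \ref{aver} (iii), $\cX$ spends zero time at $0$.

Let $\chi$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. For $k\in\{2,4\}$ put $f_\rho(y):=\int_0^ykt^{k-1}\chi(t/\rho)\,\dd t$. The functions $\cA f_\rho$ are locally bounded on $\RR_+$ uniformly in $\rho\leq1$, and they converge on $(0,\infty)$ as $\rho\downarrow0$. By localization and dominated convergence, the martingale property extends, as a local one, to $y^2$ and $y^4$. Therefore $\cX_t^2-\int_0^t(\delta\sigma^2+2\eta\cX_s)\,\dd s$ is a continuous local martingale with bracket $4\sigma^2\int_0^t\cX_s^2\,\dd s$. So $\cX$ solves \eqref{SDE}, and $X^n\distr\cX$ by uniqueness in law. Joint convergence follows from Theorem \ref{aver} (iv).
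\proofend

\noindent\textbf{Proof of Theorem \ref{T3}.}
Let $Z$ be the stationary version of the $n$th process. Put $\vare:=-\lambda_n$ and $X_t:=\vare N_n(Z_t)$. By Lemma \ref{heightmom}, $\EE m(Z_0)\leq C$. First we show that the laws of $X_0$ are tight.

Fix $\rho\geq1$. By (A3) there is $\vartheta\in(0,1/2]$, independent of $\rho$ and $n$, with the following property: if $h:=\vartheta\rho/\vare$, then $\sup_{t\leq h}|X_t-X_0|\leq\rho/4$ on the event $E:=\{B^*_h\leq h\}$. We have $\PP(E^c)\leq Ce^{-ch}$. Let $f\in C^2$ vanish on $[0,\rho]$, with $f'=1$ on $[2\rho,\infty)$ and $0\leq f''\leq C/\rho$. The increment $f(X_h)-f(X_0)$ is integrable by (A3), so it has mean zero by stationarity. It\^o's formula gives
\begin{equation}\label{stat}
 \vare^2\EE\int_0^hf'(X)\,\dd\hY=\vare\EE\int_0^hf'(X)\,\dd K+\frac{\vare^2}2\EE\int_0^hf''(X)\,\dd\langle M\rangle .
\end{equation}

The last term is at most $C\vare$. The integral with respect to $K$ vanishes on $E\cap\{X_0<\rho/2\}$. If $X_0\geq\rho/2$, then $h\leq N_n(Z_0)$. In this case $\EE(K_h\mid\cF_0)\leq C(1+m(Z_0))$ for large $n$: use Theorem \ref{block} (ii) with $L=1$ if $m(Z_0)\leq N_n(Z_0)^{2/3}$, and \eqref{Kmom} otherwise. Finally, $\EE(K_h;E^c)\leq C$, since $\|K_h\|_2\leq C(1+h)$ by \eqref{radial} and (A3). So the right-hand side of \eqref{stat} is at most $C\vare$.

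On $E\cap\{X_0\geq3\rho\}$ the integral on the left equals $\hY_h\geq h-m(Z_0)-M'_h$. Thus
\[
 h\PP(X_0\geq3\rho)\leq C/\vare+C(1+\sqrt h),
\]
and $\limsup_n\PP(X_0\geq3\rho)\leq C/\rho$. This proves tightness.

Theorem \ref{T2} holds for every admissible sequence of starting points. Hence it also holds for random starting points such that $X_0$ converges in law and $m(Z_0)$ is tight. So, along a subsequence, the rescaled radial parts converge to a stationary solution $\cX$ of \eqref{SDE} with $\eta=-1$. This one-dimensional diffusion has the finite speed measure $y^{\delta-1}e^{-2y/\sigma^2}\dd y$, whose normalization is its only invariant distribution (see Kallenberg \cite[Chapter 23]{Kal}). Hence $\cX_0$ has the law of $\sigma^2\Xi/2$.

Taking expectations of the second coordinates in Theorem \ref{T2} at $t=1$, we obtain $\EE F(\vare Z_0)\to\EE\overline F(\cX_0)$. This means that $\vare Z_0\distr\sigma^2\Xi U/2$. By \eqref{beta}, $(1-\beta_n)/\vare\to w$, and the assertion follows.
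\proofend

\section{Proof of Theorem \ref{edge}}\label{sec_edge}

In this section $Z$ is the planar SRBM \eqref{planar}, started from $z$. Put
\begin{gather*}
 k(p,q):=\tfrac12(\Sigma_{11}p^2+2\Sigma_{12}pq+\Sigma_{22}q^2)+p+q,\qquad
 k_1:=p+(1-a)q,\qquad k_2:=(1+b)p+q,\\
 \varphi_1(q):=\EE_z\int_0^\infty e^{-qZ^2_t}\,\dd Y^1_t,\qquad
 \varphi_2(p):=\EE_z\int_0^\infty e^{-pZ^1_t}\,\dd Y^2_t .
\end{gather*}
We parametrize the curve $k=0$ by
\[
 p(\omega):=\frac{\cos(\omega+\xi_1)-\cos\xi_1}{d\sin\xi_1},\qquad
 q(\omega):=\frac{\cos(\omega-\xi_2)-\cos\xi_2}{d\sin\xi_2},\qquad\omega\in\CC .
\]
Indeed, $(p,q)^\top=d^{-1}\sin\omega\,(-1,1)^\top-(1-\cos\omega)\Sigma^{-1}\one$. Hence the quadratic part of $k$ equals $v(1-\cos\omega)/d^2$, and $p+q$ is the negative of this. Let $h_\chi(\omega):=\sin(\chi+\omega/2)/\sin\chi$. On the curve, the definitions of the angles give
\begin{equation}\label{factor}
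 (p,\ q,\ k_1,\ k_2)=\frac{2\sin(\omega/2)}d\,\bigl(-h_{\xi_1},\ h_{\pi-\xi_2},\ -ah_{\psi_1},\ -bh_{\psi_2}\bigr).
\end{equation}

We have $p(0)=q(0)=0$ and $q'(0)=-p'(0)=1/d$. So we can fix a small positive $\omega_0<\min(\xi_1,\xi_2,\psi_1,\psi_2)$ such that, with $p_0:=p(-\omega_0)$ and $q_0:=q(-\omega_0)$,
\begin{equation}\label{omega0}
 0<p_0<-q_0\leq\tfrac32p_0,\qquad0<-p(\omega_0)\leq\tfrac32q(\omega_0),\qquad\partial_pk(p_0,q_0)>0 .
\end{equation}
By \eqref{factor}, $k_1$ and $k_2$ are positive at $(p_0,q_0)$. The number $\omega_0$, and all constants below, can be chosen uniformly on compact sets of data.

\begin{Lem}\label{FE}
We have
\begin{equation}\label{apriori}
 \varphi_1(q_0)+\varphi_2(p_0)\leq Ce^{-p_0z_1-q_0z_2},\qquad
 \Psi(z)=a\varphi_1(0)-(z_2-z_1)^+ .
\end{equation}
If $k(p,q)=0$, $\Re p\geq p_0$ and $\Re q\geq q_0$, then
\begin{equation}\label{fe}
 k_1\varphi_1(q)+k_2\varphi_2(p)=e^{-pz_1-qz_2}.
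\end{equation}
\end{Lem}

\noindent\textbf{Proof.}
Let $E_t:=\exp(-pZ^1_t-qZ^2_t)$. By (A3), $Z$ has all exponential moments on bounded time intervals, so It\^o's formula gives
\begin{equation}\label{expIto}
 \EE_zE_t=E_0+k(p,q)\int_0^t\EE_zE_s\,\dd s-k_1\EE_z\int_0^te^{-qZ^2_s}\dd Y^1_s-k_2\EE_z\int_0^te^{-pZ^1_s}\dd Y^2_s .
\end{equation}
The choice $(p,q)=(p_0,q_0)$ gives the first bound in \eqref{apriori}. For $p'$ slightly less than $p_0$ we have $k(p',q_0)<0$, while $k_1$ and $k_2$ are still positive. Then \eqref{expIto} shows that $\EE_z\exp(-p'Z^1_t-q_0Z^2_t)$ decays exponentially in $t$. Letting $t\to\infty$ in \eqref{expIto}, we obtain \eqref{fe} by dominated convergence.

Since $-q_0>p'$, the same decay implies $\EE_z(Z^2_t-Z^1_t)^+\to0$. By \eqref{height},
\[
 (Z^2_t-Z^1_t)^+=Z^2_t-m(Z_t)=(z_2-z_1)^++B^2_t-M'_t-aY^1_t+K_t .
\]
Taking expectations and letting $t\to\infty$ gives the formula for $\Psi$.
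\proofend

We work in the strip $\Pi:=\{\omega=s+\ii t:-\xi_1\leq s\leq\xi_2\}$, and we put
\[
 H:=\frac{h_{\psi_1}h_{\xi_1}}{h_{\psi_2}h_{\pi-\xi_2}},\qquad
 \Lambda(\omega):=\int_0^\infty\frac{\Theta(y)\sinh((\omega+\xi_1)y)}{\sinh(\xi y)\sinh(\pi y)}\,\dd y,\qquad
 \Phi(\omega):=\exp\int_0^\omega\Lambda .
\]

\begin{Lem}\label{Phi}
The function $\Phi$ is holomorphic and has no zeros in a neighborhood of $\Pi$. We have $\Phi>0$ on the line $s=-\xi_1$, and $\Phi/H>0$ on the line $s=\xi_2$. Uniformly in $\Pi$,
\[
 \log|\Phi(s+\ii t)|=\alpha|t|+\oo(|t|)\quad\text{as }|t|\to\infty,\qquad
 \text{where }\ \alpha:=1-\frac{\pi+\psi_2-\psi_1}\xi .
\]
\end{Lem}

\noindent\textbf{Proof.}
By \eqref{Theta}, $\Lambda$ is holomorphic for $|s+\xi_1|<\xi+\xi_2$. It is real on the real axis and purely imaginary on the line $s=-\xi_1$. Since $\partial_t\arg\Phi=\Re\Lambda$, we get $\Phi>0$ on this line.

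For $0<\chi+s/2<\pi$ we have the classical formula
\[
 \frac{h_\chi'(\omega)}{h_\chi(\omega)}=\frac12\cot\Bigl(\chi+\frac\omega2\Bigr)
 =\int_0^\infty\frac{\sinh((\pi-2\chi-\omega)y)}{\sinh(\pi y)}\,\dd y .
\]
By \eqref{angles} it applies to the four factors of $H$ on the line $s=\xi_2$. On this line it gives
\[
 \Re\frac{H'}H=\int_0^\infty\frac{\Theta(y)\cos(ty)}{\sinh(\pi y)}\,\dd y=\Re\Lambda .
\]
As $H(\xi_2)>0$, it follows that $\Phi/H>0$ there.

Finally,
\[
 \partial_t\log|\Phi|=-\Im\Lambda=-\int_0^\infty\frac{y\,\Theta(y)\cosh((s+\xi_1)y)}{\sinh(\xi y)\sinh(\pi y)}\,\frac{\sin(ty)}y\,\dd y .
\]
The first fraction is smooth in $(s,y)$ and decays exponentially in $y$, uniformly for $s\in[-\xi_1,\xi_2]$. By Dirichlet's integral and the Riemann--Lebesgue lemma, the right-hand side tends to $\mp\Theta'(0)/(2\xi)=\pm\alpha$ as $t\to\pm\infty$, uniformly in $s$.
\proofend

Let $s_*:=(\xi_2-\xi_1)/2$. For $|x|\leq\omega_0$ let $\cC_x$ be the curve
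\[
 \sin(s-s_*)\cosh t=\sin(x-s_*)
\]
in $\Pi$, oriented upwards. It is a graph over the $t$-axis, it meets the real axis only at $x$, and it is asymptotic to the line $s=s_*$. With $\omega':=\omega-s_*$ we have $\cos(\omega+\xi_1)=\cos(\omega'+\xi/2)$ and $\cos(\omega-\xi_2)=\cos(\omega'-\xi/2)$. On $\cC_x$ the real part of $\sin\omega'$ is constant, and $\Re\cos\omega'=(\cosh^2t-\sin^2(x-s_*))^{1/2}$. Hence
\begin{equation}\label{contour}
 \Re p(\omega)\geq p(x)+c(\cosh t-1),\qquad\Re q(\omega)\geq q(x)+c(\cosh t-1),\qquad\omega\in\cC_x .
\end{equation}

\begin{Lem}\label{formula}
Let $W(\omega):=\sin(\pi(\omega-s_*)/\xi)$ and
\[
 \jmath(\omega):=\frac{h_{\xi_1}(\omega)}{h_{\psi_2}(\omega)\Phi(\omega)}\,e^{-p(\omega)z_1-q(\omega)z_2}.
\]
For $z\ne0$,
\begin{equation}\label{exact}
 a\EE_zY^1_\infty=z_2-z_1+g(a,b,\Sigma)+\frac{d\,W'(0)}{2\pi\ii}\int_{\cC_{\omega_0}}\frac{\jmath(\omega)W'(\omega)}{(W(\omega)-W(0))^2}\,\dd\omega .
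\end{equation}
\end{Lem}

\noindent\textbf{Proof.}
The curve $\cC_{-\omega_0}$ divides $\Pi$ into a closed left part and a closed right part. For fixed $t$, the function $\Re p$ decreases and $\Re q$ increases in $s\in[-\xi_1,\xi_2]$. So, by \eqref{contour}, $\Re p\geq p_0$ in the left part and $\Re q\geq q_0$ in the right part. The zeros of the four factors of $H$ are real and lie outside $[-\omega_0,\xi_2]$, hence outside the right part. Therefore the functions
\[
 f_{\mathrm l}:=\frac{b\,p\,\varphi_2(p)}\Phi,\qquad f_{\mathrm r}:=\frac{a\,q\,\varphi_1(q)H}\Phi
\]
are continuous on the left and the right part, respectively, and holomorphic inside them. By \eqref{fe} and \eqref{factor}, we have $f_{\mathrm l}-f_{\mathrm r}=\jmath$ on $\cC_{-\omega_0}$. Let $f$ denote the function equal to $f_{\mathrm l}$ on the left and to $f_{\mathrm r}$ on the right of this curve.

On the left boundary line of $\Pi$ we have $p>0$, and on the right one $q>0$. So $f\geq0$ on both lines, by Lemma \ref{Phi}. Since $f(\overline\omega)=\overline{f(\omega)}$, the values of $f$ at conjugate boundary points agree. The map $W$ sends the interior of $\Pi$ conformally onto the plane slit along $(-\infty,-1]$ and $[1,\infty)$, and on the boundary it identifies exactly the conjugate points. Thus $f$ is a function of $\zeta=W(\omega)$ which is continuous across the slits. By Morera's theorem it is holomorphic outside the curve $W(\cC_{-\omega_0})$.

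The transforms $\varphi_1(q)$ and $\varphi_2(p)$ are bounded where they are used, and so is $H$. Further, $|p|+|q|\leq Ce^{|t|}$, and $|W|$ is of exact order $e^{\pi|t|/\xi}$ for large $|t|$. Since $1-\alpha<2\pi/\xi$, Lemma \ref{Phi} gives $f=\oo(|\zeta|^2)$ as $\zeta\to\infty$.

By \eqref{contour}, the function $\jmath$ and its derivative decay along the curve faster than any power of $|\zeta|$. Hence the Cauchy integral
\[
 I(\zeta):=\frac1{2\pi\ii}\int_{\cC_{-\omega_0}}\frac{\jmath(\omega)W'(\omega)}{W(\omega)-\zeta}\,\dd\omega
\]
tends to $0$ at infinity, and it has the same jump as $f$ by the Plemelj formulas (see Gakhov \cite[Chapter I]{Gak}). So $f-I$ is entire and $\oo(|\zeta|^2)$, i.e., it is an affine function of $\zeta$. As $f\geq0$ on both slits, the coefficient of $\zeta$ vanishes. Thus $f-I$ is constant.

We differentiate this identity at $\omega=0$, which lies inside the right part. Since $q(0)=0$, $q'(0)=1/d$ and $H(0)=\Phi(0)=1$, we obtain
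\[
 \frac{a\varphi_1(0)}d=\frac{W'(0)}{2\pi\ii}\int_{\cC_{-\omega_0}}\frac{\jmath(\omega)W'(\omega)}{(W(\omega)-W(0))^2}\,\dd\omega .
\]
By \eqref{contour} we may move the contour to $\cC_{\omega_0}$. The only pole crossed is $\omega=0$, and it contributes $-\jmath\,'(0)$. Finally,
\[
 -d\,\jmath\,'(0)=z_2-z_1+\frac d2(\cot\psi_2-\cot\xi_1)+d\,\Lambda(0)=z_2-z_1+g(a,b,\Sigma).
\]
This proves \eqref{exact}.
\proofend

Now we finish the proof of Theorem \ref{edge}. By \eqref{apriori} and $q_0<0$, we have
\[
 \Psi(z)\leq a\varphi_1(q_0)\leq Ce^{-p_0z_1-q_0z_2}.
\]
By \eqref{omega0}, this gives the assertion for $z_2\leq z_1/2$. It also shows that $\Psi$ is bounded for $|z|\leq1$. For $|z|\geq1$, by \eqref{contour}, the last term of \eqref{exact} is at most $C\exp(-p(\omega_0)z_1-q(\omega_0)z_2)$ in modulus. If $z_1\leq z_2/2$, then this is at most $Ce^{-c|z|}$ by \eqref{omega0}, and the assertion follows from \eqref{apriori}.

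In particular, $\Psi\leq C$ on the boundary of the quadrant. Let $\tau$ be the hitting time of the boundary, which is finite. Since $\hY_\tau=0$, equation \eqref{height} gives $\EE_zK_\tau\leq m(z)$. By the strong Markov property, $\Psi(z)\leq m(z)+C$.
\proofend

\section{Proof of Theorem \ref{block}}\label{sec_block}

By \eqref{fluid}, $x/2\leq N(\oZ_s)\leq3x/2$ for $s\leq t$. Let $0=t_0<t_1<\dots<t_l=t$ be the partition formed by the times at which $\oZ$ crosses one of the bisectors $\{z_j=0,\ z_{j+1}=z_{j+2}\}$. Then $l\leq CL$. On each interval $[t_i,t_{i+1}]$ the path lies between the bisectors of two consecutive faces $j$ and $j+1$, where $j=j(i)$. There
\begin{equation}\label{arc}
 \min(\oZ^j,\oZ^{j+1})=0,\qquad\oZ^{j+2}=|\oZ|\geq x/2 .
\end{equation}

\emph{Proof of \textup{(i)}.} Put $r:=m(z)+B^*_t$, and let $\vartheta_L>0$ be small. If $r>\vartheta_Lx$, then $t\leq Lr/\vartheta_L$, and (i) follows from (A3) and \eqref{radial}. So let $r\leq\vartheta_Lx$. We show by induction over the intervals that
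\begin{equation}\label{track}
 |Z_s-\oZ_s|+|Y_s-\oY_s|\leq C_Lr,\qquad s\leq t .
\end{equation}

Consider one interval. We may assume that $j=1$, and we count $s$, $Y$ and $\oY$ from the beginning of the interval. Write $a=a_1$, $b=b_2$ and $(\oZ^1_0,\oZ^2_0)=(D',D)$, so that $\min(D,D')=0$. Then $\oY^1_s=\min(s,D/a)$ and $\oY^2_s=s-\oY^1_s$. Until $Z^3$ hits zero,
\[
 Z^1_s=D'+\phi^1_s-s+\hY_s+bY^2_s,\qquad Z^2_s=D+\phi^2_s-s+\hY_s-aY^1_s .
\]
Here $\phi$ consists of the initial error and the increment of $B$, so $|\phi|\leq r'$ for some $r'\leq C_Lr$.

At a point of increase of $Y^1$ we have $Z^1\leq Z^2$. Hence $aY^1_s\leq D+2r'$ for all $s$. At the first point of increase of $Y^2$ we have $Z^2\leq Z^1$ and $Y^2=0$. Hence $Y^2_s>0$ implies $aY^1_s\geq D-2r'$; this is trivial if $D=0$, and otherwise $D'=0$. It follows that $|\min(D'+bY^2_s,D-aY^1_s)|\leq2r'$, and so
\[
 \bigl|\min(Z^1_s,Z^2_s)-(\hY_s-s)\bigr|\leq3r' .
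\]
The minimum is nonnegative, and it vanishes whenever $\hY$ increases. Therefore $|\hY_s-s|\leq3r'$. Considering the cases $Y^2_s=0$ and $Y^2_s>0$ separately, we obtain $|Y_s-\oY_s|\leq Cr'$. Hence $|Z_s-\oZ_s|\leq Cr'$ for all three coordinates. If $\vartheta_L$ is small enough, then \eqref{arc} shows that $Z^3$ does not hit zero in the interval. This proves \eqref{track}.

By \eqref{radial} and \eqref{fluid}, $K_t+M_t=N(Z_t)-N(\oZ_t)+\lambda(t-\hY_t)$, which is at most $C_Lr$ in modulus. Further, $J_s=\oJ_s$ unless $\oZ_s$ is within distance $C_Lr$ of a coordinate axis, and the total length of such times is at most $C_Lr$. This completes the proof of (i).

\emph{Proof of \textup{(ii)}.} Let $\tau:=\inf\{s:|B_s|\geq\vartheta_L'x\}$. By (i) we can choose $\vartheta'_L$ and $x_L$ so that $|Z_s-\oZ_s|\leq x/100$ for $s\leq t\wedge\tau$. We have $\PP_z(\tau\leq t)\leq Ce^{-c_Lx}$. By \eqref{Kmom}, the difference $\EE_zK_t-\EE_zK_{t\wedge\tau}$ is exponentially small in $x$.

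On $[t_i,t_{i+1}]$, and up to time $\tau$, \eqref{arc} gives $Z^{j+2}>\min(Z^j,Z^{j+1})$. So $(Z^j,Z^{j+1})$ is a stopped planar SRBM of the form \eqref{planar}. By \eqref{height}, its process $K$ has the same increments as the three-dimensional one. Continue the planar process after time $t_{i+1}\wedge\tau$ with fresh randomness. Uniqueness in law (A1) then yields
\begin{equation}\label{piece}
 \EE_z\bigl(K_{t_{i+1}\wedge\tau}-K_{t_i\wedge\tau}\bigr)
 =\EE_z\bigl(\Psi_j(Z_{t_i})-\Psi_j(Z_{t_{i+1}\wedge\tau});\,\tau>t_i\bigr).
\end{equation}
Here $\Psi_j$ is the function of Theorem \ref{edge} for $(a_j,b_{j+1},\Gamma^{(j)})$, evaluated at the coordinates $j$ and $j+1$. The values of $\Psi_j$ in \eqref{piece} are at most $Cx$, so the event $\{\tau\leq t\}$ makes an exponentially small contribution.

Let $s\in\{t_i,t_{i+1}\}$ be such that $\oZ_s$ has two coordinates not less than $x/4$. This always holds on a bisector. By Theorem \ref{edge}, on $\{\tau>t\}$ we have, up to an error $Ce^{-cx}$,
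\[
 \Psi_j(Z_s)=g_j\quad\text{if $\oZ_s$ is on face $j$},\qquad
 \Psi_j(Z_s)=0\quad\text{if $\oZ_s$ is on face $j+1$}.
\]
Summing \eqref{piece} over $i$, and increasing $x_L$ if necessary, we obtain the second statement of (ii).

Without the condition on $\oZ_0$ and $\oZ_t$, only the first and the last interval are affected. By \eqref{piece} and Theorem \ref{edge}, each of them contributes an amount between $0$ and $C+m(z)$. Finally, a complete passage over face $j$ takes time $w_jx(1+\OO(|\lambda|L))$. Hence $n_j=t/(wx)+\OO(1+|\lambda|L^2)=t/(wx)+\OO(1)$, and the first statement of (ii) follows.
\proofend

\section{Proof of Theorem \ref{aver}}\label{sec_aver}

We drop the index of $Z^{(n)}$. By Lemma \ref{heightmom}, $m(Z_t)$ has an exponential moment which is bounded in $t$ and $n$. Using (A3) on intervals of unit length, we get
\begin{equation}\label{supm}
 \PP\Bigl(\sup_{t\leq(T+1)/\vare^2}m(Z_t)>\vare^{-1/2}\Bigr)\to0 .
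\end{equation}

Fix $\rho>0$ and $\ell\geq1$. Divide the rescaled time axis into blocks $[t_i,t_{i+1}]$ with $t_i:=i\ell\vare$. In the original time a block has length $\ell/\vare$. So Theorem \ref{block} applies, with $L:=\max(1,\ell/\rho)$ and for large $n$, from any time at which $X^n\geq\rho$. The largest oscillation of $\vare B$ and of $\vare M$ over time intervals of length $\ell/\vare$ in $[0,(T+1)/\vare^2]$ tends to $0$ in probability. Hence \eqref{supm}, \eqref{fluid} and Theorem \ref{block} (i) imply the following, uniformly over the blocks meeting $[0,T]$.
\begin{enumerate}
\item[(a)] On a block with $X^n_{t_i}\geq\rho$, the oscillations of $X^n$ and $K^n$ are $\oo_{\PP}(1)$, and $\vare Z$ stays within $\oo_{\PP}(1)$ of the rescaled fluid path.
\item[(b)] With probability tending to $1$, we have $X^n<2\rho$ on each block with $X^n_{t_i}<\rho$.
\end{enumerate}
For (b) we apply Theorem \ref{block} (i) from the first time in the block at which $X^n=\rho$.

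\emph{Proof of \textup{(i)}.} Choose $\rho$ so that $\varphi=0$ on $[0,2\rho]$. Put $m_i:=m(Z_{t_i/\vare^2})$ and $\Delta_i:=K^n_{t_{i+1}}-K^n_{t_i}$, and let $E_i:=\{X^n_{t_i}\geq\rho,\ m_i\leq\vare^{-1/2}\}$. On $E_i$, for large $n$, Theorem \ref{block} (ii) and \eqref{Kmom} give
\[
 \Bigl|\EE(\Delta_i\mid\cF_{t_i/\vare^2})-\frac{G_n\ell\vare}{w_nX^n_{t_i}}\Bigr|\leq C\vare(1+m_i),\qquad
 \EE(\Delta_i^2\mid\cF_{t_i/\vare^2})\leq C_{\ell,\rho}\,\vare^{4/3}(1+m_i).
\]
Here $G_n\to G$ and $w_n\to w$ are the constants of the $n$th process, and $C$ does not depend on $\ell$.

There are at most $1+T/(\ell\vare)$ blocks, so $\sum_i1_{E_i}\Delta_i$ has bounded mean. By (a), (b) and \eqref{supm}, the two integrals in (i) may be replaced, with a uniform error $\oo_{\PP}(1)$, by
\[
 \sum_{t_{i+1}\leq t}1_{E_i}\varphi(X^n_{t_i})\Delta_i\qquad\text{and}\qquad
 \sum_{t_{i+1}\leq t}1_{E_i}\varphi(X^n_{t_i})\frac{G_n\ell\vare}{w_nX^n_{t_i}} .
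\]
The difference of these sums is a martingale with variance $\OO(\vare^{1/3})$, plus a term bounded by $C\vare\sum_i(1+m_i)$. The mean of this bound is at most $CT/\ell+\oo(1)$. We apply Doob's inequality, and let first $n\to\infty$ and then $\ell\to\infty$.

\emph{Proof of \textup{(ii)}.} By (A3), $Y^n_t-Y^n_s\leq C(t-s)+\oo_{\PP}(1)$ uniformly in $s\leq t\leq T$. Also $\dd\langle M^n\rangle_t\leq C\,\dd t$. Let $f\in C^2$ vanish on $[0,\rho]$, with $f'$ and $f''$ bounded and $|f(y)-y|\leq2\rho$. By (i), each term on the right of \eqref{Ito} integrates to a tight sequence in $C(\RR_+,\RR)$. So $(f(X^n))$ is tight, and since $\rho$ is arbitrary, so is $(X^n)$. Together with \eqref{supm}, this shows that $\sup_{t\leq T}\vare|Z_{t/\vare^2}|$ is tight. The convergence of $Y^n$ now follows from \eqref{uZ}.

\emph{Proof of \textup{(iii)}.} Take $f\in C^2$ with $f(0)=f'(0)=0$, $f''\geq1_{[0,\rho]}$ and $f'\leq2\rho$. Since $f'(X^n)\,\dd K^n\geq0$ and $\dd\langle M^n\rangle_t\geq c\,\dd t$, formula \eqref{Ito} gives
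\[
 c\int_0^T1_{\{X^n_s\leq\rho\}}\dd s\leq2\rho X^n_T+\Bigl|\int_0^Tf'(X^n)\,\dd M^n\Bigr|+C\rho Y^n_T .
\]
The right-hand side divided by $\rho$ is tight, uniformly in $\rho$ and $n$.

\emph{Proof of \textup{(iv)}.} Let $\rho'>\rho$, and consider a block with $\rho\leq X^n_{t_i}\leq\rho'$. Speed up the rescaled time by the factor $1/\vare$, so that the block has length $\ell$. By (a) and the convergence of the data, $\vare Z$ is then uniformly within $\oo_{\PP}(1)$ of a fluid path of the limiting data with $N\equiv X^n_{t_i}$. This path has period at most $w\rho'$, and the mean of $F$ over a period is $\overline F(X^n_{t_i})$. So the mean of $F(\vare Z)-\overline F(X^n)$ over the block is at most $C\rho'/\ell+\oo_{\PP}(1)$ in modulus.

In the same way, by Theorem \ref{block} (i), the mean rate of $\langle M^n\rangle$ over the block differs from $S/w=\sigma^2$ by at most $C\rho'/\ell+\oo_{\PP}(1)$. The other blocks are controlled by (b), (iii) and (ii). We let $n\to\infty$, then $\ell\to\infty$, and finally $\rho\downarrow0$ and $\rho'\to\infty$.
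\proofend

\section{A moment bound for the height}\label{sec_height}

\begin{Lem}\label{heightmom}
Let $Z$ have data \eqref{data}, and let $\kappa:=1/\max_j\Gamma_{jj}$. Then
\[
 \EE_ze^{\kappa m(Z_t)}\leq2e^{\kappa m(z)-\kappa t/2}+4,\qquad t\geq0 .
\]
If $Z$ is stationary, then $\EE e^{\kappa m(Z_0)}\leq4$.
\end{Lem}

\noindent\textbf{Proof.}
Let $f(y):=e^{\kappa y}-\kappa y$, so that $e^{\kappa y}/2\leq f(y)\leq e^{\kappa y}$ on $\RR_+$. We apply It\^o's formula to $f(m(Z))$, using \eqref{height}. The term with $\dd\hY$ vanishes because $f'(0)=0$, and the term with $\dd K$ is nonpositive. The remaining drift is at most $-f'+f''/(2\kappa)\leq\kappa-\kappa f/2$. Hence $\EE_zf(m(Z_t))\leq f(m(z))e^{-\kappa t/2}+2$, which gives the first claim.

In the stationary case, Jensen's inequality gives, for each $k>0$,
\[
 \EE\bigl(e^{\kappa m(Z_0)}\wedge k\bigr)\leq\EE\bigl((2e^{\kappa m(Z_0)-\kappa t/2}+4)\wedge k\bigr).
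\]
We let $t\to\infty$ and then $k\to\infty$.
\proofend

\appendix

\section{Some facts about SRBMs}\label{app}

A square matrix $Q$ is an $\cS$-matrix if $Qy>0$ for some vector $y>0$. It is completely-$\cS$ if all its principal submatrices are $\cS$-matrices. Let $R$ be completely-$\cS$.

\begin{enumerate}
\item[(A1)] An SRBM exists for every starting point, the law of $(Z,Y)$ is unique, and $Z$ is a strong Markov process with the Feller property (Taylor and Williams \cite{TW}). If all fluid paths are attracted to the origin, then there is a unique stationary distribution \cite{DW}.

\item[(A2)] The process spends zero time on the boundary, and $\int_0^\infty1_{\{Z^i_t=Z^j_t=0\}}\dd Y^j_t=0$ for $i\ne j$ (Reiman and Williams \cite{RW}, see also \cite{TW}).

\item[(A3)] For $s\leq t$ we have, pathwise,
\[
 |Y_t-Y_s|+|Z_t-Z_s|\leq C\Bigl(t-s+\sup_{s\leq r\leq t}|B_r-B_s|\Bigr),
\]
see \cite{BEK} and Williams \cite[Theorem 5.1]{Wil98}. The constant is locally uniform in $R$. Indeed, for $R$ close to $R_0$ one can regard $(R-R_0)Y$ as a part of the driving path and absorb it into the left-hand side.
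\end{enumerate}

We also use two standard consequences of these facts.

\begin{enumerate}
\item[(A4)] If $D$ is a closed subset of the orthant of positive Lebesgue measure, then $\PP_z(Z\text{ hits }D)$ is bounded away from zero on compact sets of starting points. To see this, let $O$ be an open ball whose closure lies in the interior of the orthant. By (A2), $Z$ enters the interior, where it moves as a nondegenerate Brownian motion. So $z\mapsto\int_0^\infty e^{-t}\PP_z(Z_t\in O)\,\dd t$ is positive, and it is lower semicontinuous by (A1). From the closure of $O$, Brownian motion killed at the boundary lies in $D$ at time $1$ with probability bounded away from zero.

\item[(A5)] Let $E$ be the event that $Z$ hits a given closed set, or the event $\{|Z_t|\to\infty\}$. If $\inf_z\PP_z(E)>0$, then $\PP_z(E)=1$ for all $z$. Indeed, $\PP_z(E\mid\cF_t)$ is bounded away from zero by the Markov property, and it converges to $1_E$ by L\'evy's zero--one law.
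\end{enumerate}

\end{document}
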